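\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Lf}{{\mathfrak L}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{{\mathsf v}}
\newcommand{\as}{{\mathsf a}}

\begin{document}
\title{A fermion-sector approach to the Floquet Hamiltonian problem}
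\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fermions on $\ZM^d$, $d\geq 1$, with time-periodic hopping and a time-periodic pair potential of one sign, both translation invariant and of finite range. We assume that two fermions can absorb energy from the drive, in the Born approximation, at some frequency. We prove that, on an open set of periods and couplings of full measure, the evolution over one period is not generated by any summable, translation and gauge invariant interaction, and that no summable conserved quantity is close to the averaged energy. Hence there is no high-frequency phase with a quasi-local Floquet Hamiltonian. The kicked $t$-$V$ chain and driven Hubbard models are covered. The proof locates the obstruction in a sector with finitely many fermions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\scriptsize \tableofcontents}

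\section{Introduction and Main Statements}
\label{Sec:Intro}

Fermions with $\nu\geq 1$ spin states on $\ZM^d$ are described by the ${\rm CAR}$ algebra with generators $a_{x\sigma}$. We drive them with period $T$, hence with frequency $\omega=2\pi/T$, by the Hamiltonian $H(t)=H_{0,t/T}+gV_{t/T}$, where
\begin{equation*}
H_{0,s}=\sum h_s(x-y)\,a^\ast_{x\sigma}a_{y\sigma},\qquad
V_s=\tfrac12\sum v_s(x-y)\,a^\ast_{x\sigma}a^\ast_{y\sigma'}a_{y\sigma'}a_{x\sigma}.
\end{equation*}
The coefficients are bounded, measurable and $1$-periodic in $s$, and they vanish outside a fixed finite subset of $\ZM^d$. We require $h_s(-x)=\overline{h_s(x)}$ and $v_s(-x)=v_s(x)\geq 0$, while the coupling $g$ can have either sign. Dropping the subscript $s$ means averaging over a period. Thus $H_0+gV$ is the averaged Hamiltonian and $\eps(k)=\sum_x h(x)e^{-ik\cdot x}$ is its dispersion. Throughout, the bandwidth $w=\max\eps-\min\eps$ is assumed to be positive.

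The evolution over one period is an automorphism $\alpha$ of the ${\rm CAR}$ algebra, implemented on the Fock space by a unitary $U=U(T,g)$ that fixes the vacuum. The Floquet Hamiltonian problem asks whether, at high enough frequency, $\alpha$ is generated by a time-independent quasi-local Hamiltonian. A weaker form asks whether the averaged energy can be corrected to an exactly conserved quasi-local quantity.

Both answers have been advocated. For the infinite kicked $t$-$V$ chain, Prosen proposed a non-ergodic phase supported by conservation laws \cite{Prosen1,Prosen2}, and related transitions were proposed for other models in \cite{DAlessioPolkovnikov,HeylHaukeZoller}. The prevailing conjecture is the opposite one: a generic interacting system without disorder has no quasi-local Floquet Hamiltonian at any frequency, and it eventually heats up \cite{DAlessioRigol,Lazarides,Ponte} (see \cite{Bukov} for a review).

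The rigorous theory shows why the question is delicate. There are quasi-local operators within $O(T)$ of the averaged Hamiltonian that are conserved up to errors essentially exponentially small in $\omega$ \cite{ADHH,KMS,MKS}, so any obstruction lies beyond all orders in $T$. The negative results known to us are of other kinds. Topological obstructions \cite{Rudner} and solvable chaotic dynamics \cite{BertiniKosProsen,Zimboras} concern evolutions far from the identity. Lower bounds on nested commutators \cite{Bouch,Cao} concern series expansions and linear response. The method of \cite{Shiraishi} excludes conserved quantities of strictly finite range. We know of no earlier proof that excludes a quasi-local Floquet Hamiltonian for a translation invariant model of finite range at arbitrarily high frequency.

Our starting point is an idea of Mesland and Prodan \cite{MeslandProdan}, which builds on Bratteli's description of the ideals of the gauge invariant ${\rm CAR}$ algebra \cite{Bratteli}. They resolve extensive Hamiltonians into bounded operators on the $N$-fermion sectors $\Ff_N$. In this resolution, the terms that first appear at level $N$ form an ideal, which they call self-binding, and the remaining terms govern separated clusters. We use this structure twice. On separated fermions, any extensive observable reduces to its one-fermion part. And when a Floquet Hamiltonian is built level by level, the first obstruction is a self-binding term, which can be detected in a scattering experiment.

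We now fix the terminology. An \emph{interaction} $\Phi$ assigns to each finite set $X\subset\ZM^d$ an even self-adjoint element $\Phi(X)$ supported in $X$, covariantly under translations, with
\begin{equation}\label{Eq:Norm}
\|\Phi\|:=\sum_{X\ni 0}\|\Phi(X)\|<\infty .
\end{equation}
No rate of decay is imposed. After subtracting the vacuum value, $\sum_X\Phi(X)$ defines a bounded operator $Q^\Phi$ on each $\Ff_N$ (see section~\ref{Sec:Fock}). On $\Ff_1$ it is multiplication by a $\nu\times\nu$ matrix function of the momentum, whose normalized trace $q^\Phi$ we call the \emph{dispersion} of $\Phi$. We say that $\Phi$ is \emph{conserved} if $Q^\Phi$ commutes with $U$ on every sector. It is a \emph{Floquet Hamiltonian} if it is gauge invariant and $e^{-iTQ^\Phi}=U$ on every sector.

Undriven systems must of course be excluded. For a collision $(k_1,k_2)\to(p_1,p_2)$ with $p_1+p_2=k_1+k_2$, let $\vs_s$ be the anti-symmetrized matrix element of $V_s$, given in Eq.~\eqref{Eq:VSymbol}. Let $\Delta_s=\eps_s(p_1)+\eps_s(p_2)-\eps_s(k_1)-\eps_s(k_2)$, where $\eps_s$ is the dispersion of $H_{0,s}$.

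\begin{definition}\label{Def:Active} The drive is active of order $j\geq1$ if the function
\begin{equation*}
B_j=\int_0^1\exp\Big(\frac{2\pi i j}{\Delta}\int_0^s\Delta_{s'}\,ds'\Big)\,\vs_s\,ds
\end{equation*}
does not vanish identically on the set of collisions with $\Delta\neq0$.
\end{definition}

The condition involves neither $T$ nor $g$. It says that the Born amplitude for two fermions to absorb $j$ quanta is non-zero at some frequency. Since $v_s\geq 0$, it implies $V\neq0$.

\begin{example}\label{Ex:Drives}{\rm Let $V\neq0$. The following drives are active.
\begin{enumerate}[\ \rm 1)]
\item \emph{Kicked, or Trotterized, dynamics.} Apply $2H_0$ during the first half of the period and $2gV$ during the second. Then $U=e^{-igTV}e^{-iTH_0}$ and $B_1=\vs$. This includes the kicked $t$-$V$ chain of \cite{Prosen1} and the kicked Hubbard model in any dimension.
\item \emph{Any modulated interaction.} If the hopping is static, then $B_j=\int_0^1e^{2\pi ijs}\vs_s\,ds$. The drive is active of some order unless $V_s$ is almost everywhere constant.
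\item \emph{Modulated hopping.} Let $V_s=V$ and $\eps_s=\eps+\cos(2\pi s)\,\tilde\eps$, where $\tilde\eps$ is not an affine function of $\eps$. Then $B_1=-J_1(\tilde\Delta/\Delta)\,\vs$, with $J_1$ the Bessel function, and $\tilde\Delta/\Delta$ is not constant by Lemma~\ref{Le:Transfer}.
\end{enumerate}
}$\Diamond$
\end{example}

\begin{theorem}\label{Th:Main} Assume that the drive is active of order $j$. There is an open set $\Rr\subset(0,\infty)\times\RM$ with the following properties.
\begin{enumerate}[\ \rm 1)]
\item For all but countably many $T$, we have $(T,g)\in\Rr$ for all sufficiently small $g\neq0$, and also for almost all $g\in\RM$. In particular, $\Rr$ is dense and has full measure.
\item For $(T,g)\in\Rr$, there is no Floquet Hamiltonian.
\item For $(T,g)\in\Rr$, every conserved interaction satisfies
\begin{equation}\label{Eq:Distance}
\|q^\Phi-\eps\|_\infty\geq\frac w2\cdot\frac{\omega}{j\omega+2w}.
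\end{equation}
\end{enumerate}
\end{theorem}

Under mild additional assumptions, every conserved quantity is trivial at the one-fermion level.

\begin{theorem}\label{Th:Flat} Assume that the drive is active. For all but countably many $T$ and almost all $g$, the dispersion of every conserved interaction $\Phi$ is constant in each of the following cases:
\begin{enumerate}[\ \rm a)]
\item The support of $h$ contains two linearly independent vectors.
\item $d=1$, $\omega>2w$ and $\sum_{X\ni0}e^{c\,{\rm diam}X}\|\Phi(X)\|<\infty$ for some $c>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Co:Magnus} Assume that the drive is active. For almost all $g$, the Floquet--Magnus expansion $\frac iT\log U=\sum_nT^nH^{(n)}$ has zero radius of convergence in the norm~\eqref{Eq:Norm}, however its terms are represented by interactions.
\end{corollary}

The mechanism is a collision in which about $j\omega/w$ fermions absorb energy together. Its amplitude appears at a correspondingly high order in $g$, as a sum of very many terms of both signs, and the main task is to rule out cancellation. We treat the frequency as a function of the momenta and continue the amplitude analytically to momenta at which one fermion is barely deflected. There the amplitude has a pole, whose residue is a non-zero multiple of the amplitude with one fermion less. Induction leads down to $B_j$, and this settles weak coupling. The passage to arbitrary coupling uses the sign of $v_s$, which makes the scattering operator a bounded holomorphic function of $g$ in a half-plane.

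A few remarks delimit the results and record the origin of the tools.

\begin{remark}{\rm The averaged Hamiltonian has dispersion $\eps$, and $\|q^\Phi\|_\infty\leq2\|\Phi\|$. By Eq.~\eqref{Eq:Distance}, its distance from all conserved interactions stays bounded below as $T\to0$ within $\Rr$. Hence no small correction makes the almost conserved operators of \cite{ADHH,KMS,MKS} exactly conserved. For $j=1$, the bound tends to $w/2$ and is asymptotically sharp, because a multiple of the particle number attains $w/2$.
}$\Diamond$
\end{remark}

\begin{remark}{\rm Proposition~\ref{Pro:Intrinsic} connects our definitions with the dynamics on the ${\rm CAR}$ algebra. In particular, a gauge invariant interaction with an $\alpha$-invariant KMS state is conserved. The two theorems therefore also constrain the stationary Gibbs states of the driven system.
}$\Diamond$
\end{remark}

\begin{remark}{\rm Exceptional couplings do occur. For the kicked dynamics with integer valued $v$, the evolution is free whenever $gT\in2\pi\ZM$. We do not determine the exceptional set. We also do not prove that states of positive density converge to infinite temperature, which is a stronger conjecture (see section~\ref{Sec:Discussion}).
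}$\Diamond$
\end{remark}

\begin{remark}{\rm Constraining conserved charges through scattering is the strategy of Coleman and Mandula \cite{ColemanMandula}. For classical waves, Zakharov and Schulman identified on-shell amplitudes as the obstructions to formal invariants \cite{ZakharovSchulman}. Two-body absorption in driven lattices was studied in \cite{BilitewskiCooper}. The pole in Proposition~\ref{Pro:Spectator} is a relative of Weinberg's soft pole \cite{Weinberg} and of the kinematic poles of form factors \cite{Smirnov}. The functional equation in the proof of Theorem~\ref{Th:Flat}(a) is that of collisional invariants, solved in a close form by Spohn \cite{Spohn}.
}$\Diamond$
\end{remark}

Section~\ref{Sec:Sectors} sets up the resolution by sectors and the symbol calculus. Section~\ref{Sec:Scattering} develops the scattering theory we need, which does not include asymptotic completeness. Section~\ref{Sec:Formal} studies the formal Floquet Hamiltonian and proves that the absorption amplitudes do not vanish. Section~\ref{Sec:Proofs} assembles the proofs of the main statements, and section~\ref{Sec:Discussion} describes what remains open.

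\section{Extensive Observables: Resolution by Fermion Sectors}
\label{Sec:Sectors}

This section adapts the resolution of \cite{MeslandProdan} to summable interactions. Since our lattice is periodic, their anti-symmetric translation invariant coefficients can be replaced by functions of the momenta.

\subsection{Background: The Fock representation of interactions}
\label{Sec:Fock}

Let $\Phi^0(X)$ be the gauge average of $\Phi(X)$ minus its vacuum expectation. Gauge averaging does not change expectation values in vectors from $\Ff_N$.

\begin{proposition}\label{Pro:Bounded} The sum $Q^\Phi=\sum_X\Phi^0(X)$ converges strongly on $\Ff_N$, to a self-adjoint operator of norm at most $2N\|\Phi\|$.
\end{proposition}

\begin{proof} Let $P_X$ project onto the configurations with at least one fermion in $X$. The normal ordered form of $\Phi^0(X)$ is gauge invariant and has no constant term, so $\Phi^0(X)=P_X\Phi^0(X)P_X$. Also, $\sum_X\|\Phi(X)\|P_X\leq N\|\Phi\|$ on $\Ff_N$. For a finite family $\mathcal X$ of sets, the Cauchy--Schwarz inequality gives
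$$
\Big\|\sum_{X\in\mathcal X}\Phi^0(X)\psi\Big\|^2\leq4N\|\Phi\|\sum_{X\in\mathcal X}\|\Phi(X)\|\,\|P_X\psi\|^2 .
$$
Both the convergence and the bound follow.
\end{proof}

Applying the bound to the tail of $\Phi$, we see that the finite range truncations of $Q^\Phi$ converge in norm on each sector. In particular, $q^\Phi$ is continuous. It is real-analytic if $\Phi$ decays exponentially.

\begin{proposition}\label{Pro:Intrinsic} Let $\Phi$ be gauge invariant and assume that its finite volume dynamics converge, point-wise in norm, to a strongly continuous group $\alpha^\Phi$ of automorphisms.
\begin{enumerate}[\ \rm 1)]
\item If $\alpha^\Phi_T=\alpha$, then $\Phi$ is a Floquet Hamiltonian.
\item If a KMS state of $\alpha^\Phi$ at a finite non-zero inverse temperature is $\alpha$-invariant, then $\Phi$ is conserved.
\end{enumerate}
\end{proposition}

\begin{proof} By Proposition~\ref{Pro:Bounded}, $e^{-itQ^\Phi}$ implements $\alpha^\Phi_t$ on the Fock space. This representation is irreducible, so two unitaries that fix the vacuum and implement the same automorphism are equal. This proves 1). In case 2), the state is KMS for both $\alpha^\Phi_t$ and $\alpha^{-1}\circ\alpha^\Phi_t\circ\alpha$. These groups coincide, because the modular group is unique \cite[Th.~5.3.10]{BratteliRobinson} and the ${\rm CAR}$ algebra is simple. Hence $U$ commutes with $e^{-itQ^\Phi}$.
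\end{proof}

\subsection{Background: Many-body symbols}

Momenta belong to $\TM^d=(\RM/2\pi\ZM)^d$ and all tori carry their normalized Haar measures. Each momentum is accompanied by a spin index, usually suppressed, and integrals include spin sums. A function is non-zero if one of its spin components is. Let
$$
\MM_n=\big\{\xi=(p_1,\ldots,p_n;k_1,\ldots,k_n):\ \textstyle\sum p_i=\sum k_i\big\}.
$$
Allowing complex momenta gives a connected complex manifold $\MM_n^\CM$. We call the $2n$ slots \emph{legs}. A leg $a$ has a momentum $\xi_a$ and a charge $e_a$, equal to $1$ for the $p$'s and to $-1$ for the $k$'s. The energy transfer is
$$
\Delta(\xi)=\sum_ae_a\,\eps(\xi_a).
$$

\begin{definition} An $n$-body symbol is a smooth function $b$ on $\MM_n$, anti-symmetric in the $p$'s and in the $k$'s. Its operator is
$$
\Op(b)=\frac1{(n!)^2}\int_{\MM_n}b(\xi)\,a^\ast(p_1)\cdots a^\ast(p_n)\,a(k_n)\cdots a(k_1)\,d\xi .
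$$
We denote by $\Lf_n$ the space of sums of $m$-body operators with $2\leq m\leq n$.
\end{definition}

On a wave function from $\Ff_N$, the operator $n!\,\Op(b)$ acts as the sum, over all choices of $n$ among the $N$ variables, of
\begin{equation}\label{Eq:Kernel}
\psi\mapsto\int_{\sum k_i=\sum p_i}b(p;k)\,\psi(k,\,\cdot\,)\,dk .
\end{equation}
Hence $\Op(b)$ is bounded on each sector, it vanishes for $N<n$, and its restriction to $\Ff_n$ determines $b$. These restrictions play the role of the self-binding operators of \cite{MeslandProdan}. We have $H_0=\Op(\eps)$ and
\begin{equation}\label{Eq:Free}
e^{i\tau H_0}\Op(b)e^{-i\tau H_0}=\Op(e^{i\tau\Delta}b),\qquad[H_0,\Op(b)]=\Op(\Delta b).
\end{equation}
For one-body symbols, we use the same notation when the symbol is merely continuous. If $p_i$ and $k_i$ carry the spins $\sigma_i$ and $\sigma_i'$, and $\hat v_s(k)=\sum_xv_s(x)e^{-ik\cdot x}$, then $V_s=\Op(\vs_s)$ with
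\begin{equation}\label{Eq:VSymbol}
\vs_s=\hat v_s(p_1-k_1)\,\delta_{\sigma_1\sigma_1'}\delta_{\sigma_2\sigma_2'}-\hat v_s(p_1-k_2)\,\delta_{\sigma_1\sigma_2'}\delta_{\sigma_2\sigma_1'} .
\end{equation}

\begin{proposition}\label{Pro:Wick} Let $b$ and $c$ be $m$-body and $m'$-body symbols. Then $[\Op(b),\Op(c)]$ is a sum of operators with body numbers between $\max(m,m')$ and $n=m+m'-1$. Its $n$-body symbol is $\{b,c\}=b\circ c-c\circ b$, where
\begin{equation}\label{Eq:Bracket}
(b\circ c)(\xi)=\sum_{|I|=m,\ |J|=m-1}\pm\,b(p_I;k_J,\ell)\,c(\ell,p_{I^c};k_{J^c}).
\end{equation}
Here the momentum $\ell$ is fixed by momentum conservation and its spin is summed over. If $m=2$, the terms of $\{b,c\}$ in which both $p_n$ and $k_n$ are arguments of $b$ are
\begin{equation}\label{Eq:Forward}
\sum_{i<n}b(p_i,p_n;\ell,k_n)\,c\big|_{p_i\to\ell}\ -\ \sum_{i<n}b(\ell,p_n;k_i,k_n)\,c\big|_{k_i\to\ell},
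\end{equation}
where $c$ is evaluated at $(p_1,\ldots,p_{n-1};k_1,\ldots,k_{n-1})$ with the indicated replacement.
\end{proposition}

\begin{proof} Apply Wick's theorem. The uncontracted terms cancel because both operators are even. The terms with $l\geq1$ contractions have body number $m+m'-l$. Their symbols are integrals of smooth functions over $l-1$ free momenta, hence smooth, and $l=1$ gives Eq.~\eqref{Eq:Bracket}. The signs in Eq.~\eqref{Eq:Forward} follow because the even pair $a^\ast(p_n)a(k_n)$ moves freely inside a normal ordered product.
\end{proof}

A \emph{transfer} between two legs $a\neq a'$ is the map $\xi_a\mapsto\xi_a+e_az$, $\xi_{a'}\mapsto\xi_{a'}-e_{a'}z$, with $z\in\RM^d$. It preserves $\MM_n$.

\begin{lemma}\label{Le:Transfer} Let $n\geq2$ and let $f_1,\ldots,f_{2n}$ be $2\pi\ZM^d$-periodic meromorphic functions on $\CM^d$. If the function $\sum_ae_af_a(\xi_a)$ on $\MM_n$ is invariant under the transfers between two legs $a$ and $a'$, then $f_a$ is constant. In particular, $\Delta$ is not invariant under the transfers between any two legs.
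\end{lemma}

\begin{proof} Differentiating in $z$ gives $\nabla f_a(\xi_a)=\nabla f_{a'}(\xi_{a'})$. Since there are more than two legs, $\xi_a$ and $\xi_{a'}$ are independent variables. Hence $f_a$ is affine and, being periodic, constant.
\end{proof}

\section{Driven Fermions: Scattering}
\label{Sec:Scattering}

We consider only the collisions in which all fermions are far apart before and after. The wave operators are obtained by Cook's method \cite[Sec.~XI.3]{ReedSimon}. We then show that conserved quantities commute with the scattering operator and compute the leading term of the energy transfer. Throughout, $N\geq2$.

\subsection{Wave operators at complex coupling}

The operators $H_{0,s}$ commute with each other. In the interaction picture, we therefore have $U=U_0W$, with $U_0=e^{-iTH_0}$ and $W=W(1)$, where
\begin{equation}\label{Eq:W}
W'(s)=-igT\,\tilde V_s\,W(s),\quad W(0)=1,\quad \tilde V_s=\Op(\tilde\vs_s),\quad\tilde\vs_s=e^{iT\int_0^s\Delta_{s'}ds'}\,\vs_s .
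\end{equation}
On each sector, $W$ is an entire function of $g$. The operator $\tilde V_s$ is unitarily equivalent to $V_s\geq0$, so $W$ and $U$ are contractions for ${\rm Im}\,g\leq0$.

Let $\Dd_N\subset\Ff_N$ consist of the smooth wave functions supported where the velocities $\nabla\eps(k_1),\ldots,\nabla\eps(k_N)$ are pairwise distinct. This space is invariant under $H_0$ and $U_0$. It is dense because $\nabla\eps$ is analytic and not constant. We write $\psi_t=U_0^t\psi$ for $t\in\ZM$.

\begin{lemma}\label{Le:Decay} Let $\psi\in\Dd_N$ and let $b$ be an $n$-body symbol with $n\geq2$. Then
$$
\|\Op(b)\psi_t\|\leq\frac{C}{(1+|t|)^{3}},\qquad\|(W-1)\psi_t\|+\|(W^\ast-1)\psi_t\|\leq\frac{C|g|}{(1+|t|)^{3}},
$$
with $C$ locally uniform in $(T,g)\in(0,\infty)\times\CM$.
\end{lemma}

\begin{proof} The vector field
$$
\frac{\nabla\eps(k_1)-\nabla\eps(k_2)}{|\nabla\eps(k_1)-\nabla\eps(k_2)|^2}\cdot(\nabla_{k_1}-\nabla_{k_2})
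$$
is smooth on the support of $\psi$ and tangent to the domain of integration in Eq.~\eqref{Eq:Kernel}. It maps $\sum\eps(k_i)$ to $1$. Three integrations by parts give the first bound, with $C$ depending on $b$ only through its $C^3$ norm. The bound thus holds for $\tilde V_s$, uniformly in $s$. The second bound follows because every term in the Dyson series of $W-1$ begins and ends with a factor $\tilde V_s$.
\end{proof}

\begin{proposition}\label{Pro:Wave} For ${\rm Im}\,g\leq0$, the strong limits
$$
\Omega_-=\lim_{t\to\infty}U^tU_0^{-t},\qquad\Omega_+=\lim_{t\to\infty}(U^\ast)^tU_0^t
$$
exist on $\Ff_N$ and are contractions. For $\psi\in\Dd_N$ and bounded $g$, we have $\|(\Omega_\pm-1)\psi_t\|\leq C|g|$ for all $t$, and
\begin{equation}\label{Eq:Cook}
\|(\Omega_\pm-1)\psi_t\|\leq C|g|(1+|t|)^{-2}\quad\mbox{for }\pm t\geq0 .
\end{equation}
The matrix elements of $S=\Omega_+^\ast\Omega_-$ are jointly continuous in $(T,g)$, and they are bounded holomorphic functions of $g$ in the lower half-plane. For real $g$, we have $U\Omega_\pm=\Omega_\pm U_0$, and $S$ commutes with $U_0$.
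\end{proposition}

\begin{proof} For $\psi\in\Dd_N$, telescoping gives
$$
(\Omega_--1)\psi_t=\sum_{l\geq0}U^lU_0(W-1)\psi_{t-l-1},\qquad(\Omega_+-1)\psi_t=\sum_{l\geq0}(U^\ast)^l(W^\ast-1)\psi_{t+l}.
$$
By Lemma~\ref{Le:Decay} and $\|U\|\leq1$, these series converge locally uniformly in $(T,g)$ and obey the stated bounds. The limits extend to $\Ff_N$ by density. Furthermore, $\langle\phi,S\psi\rangle$ is the locally uniform limit of $\langle\phi_t,U^{2t}\psi_{-t}\rangle$. These functions are continuous in $(T,g)$, entire in $g$ and bounded by $\|\phi\|\|\psi\|$ for ${\rm Im}\,g\leq0$. The last statement follows by shifting $t$ in the limits.
\end{proof}

A non-zero bounded holomorphic function on a disk, or on a half-plane, has non-zero boundary values almost everywhere \cite[Th.~17.18]{Rudin}. Therefore:

\begin{corollary}\label{Co:Riesz} Fix $T$. If a matrix element of $S-1$ or of $[H_0,S]$ is non-zero for one real $g$, then it is non-zero for almost all real $g$.
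\end{corollary}

\subsection{Conserved quantities}

\begin{proposition}\label{Pro:Commute} If $g$ is real and $\Phi$ is conserved, then $S$ commutes with $\Op(q^\Phi)$.
\end{proposition}

\begin{proof} Let $\mathsf q$ be the matrix function by which $Q^\Phi$ acts on $\Ff_1$. We claim that
$$
\big\|\big(Q^\Phi-\Op(\mathsf q)\big)\psi_t\big\|\to0\quad\mbox{as }|t|\to\infty,\qquad\psi\in\Dd_N .
$$
If $\Phi$ has finite range, normal ordering shows that $Q^\Phi-\Op(\mathsf q)$ belongs to some $\Lf_n$, and Lemma~\ref{Le:Decay} applies. The general case follows from the norm convergence of the truncations.

Now $Q^\Phi$ commutes with $U$ and $\Op(\mathsf q)$ commutes with $U_0$. The claim gives $Q^\Phi\Omega_\pm=\Omega_\pm\Op(\mathsf q)$, so $S$ commutes with $\Op(\mathsf q)$. It also commutes with the spin rotations from ${\rm U}(\nu)$. Averaging over this group replaces $\mathsf q$ by its normalized trace.
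\end{proof}

\subsection{The energy transfer at leading order}

The next statement extracts a high order term of $S$ without any control on the Born series.

\begin{proposition}\label{Pro:Energy} Let $K=H_0+R$, where $R$ is a polynomial in $g$ with coefficients in $\bigcup_m\Lf_m$. Assume that, for some $n\geq2$ and some $N$-body symbol $c$,
$$
[K,U]=g^{n-1}\,U_0\Op(c)+O(g^n)\quad\mbox{on }\Ff_N .
$$
Then, for $\phi,\psi\in\Dd_N$ and real $g\to0$,
\begin{equation}\label{Eq:Energy}
g^{1-n}\langle\phi,[H_0,S]\psi\rangle\ \to\ \sum_{t\in\ZM}\langle\phi_t,\Op(c)\psi_t\rangle .
\end{equation}
\end{proposition}

\begin{proof} Put $E_t=\langle\Omega_+\phi_t,K\Omega_-\psi_t\rangle$. By Lemma~\ref{Le:Decay} and Eq.~\eqref{Eq:Cook}, the vector $K\Omega_-\psi_t-\Omega_-H_0\psi_t$ tends to zero as $t\to-\infty$. Hence $E_t\to\langle\phi,SH_0\psi\rangle$. In the same way, using $K^\ast$, we find $E_t\to\langle\phi,H_0S\psi\rangle$ as $t\to+\infty$. The intertwining relations give $E_{t+1}-E_t=\langle\Omega_+\phi_{t+1},[K,U]\Omega_-\psi_t\rangle$. With the entire function $D(g)=g^{1-n}[K,U]$, we obtain
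\begin{equation}\label{Eq:Telescope}
g^{1-n}\langle\phi,[H_0,S]\psi\rangle=\sum_{t\in\ZM}\langle\Omega_+\phi_{t+1},D(g)\,\Omega_-\psi_t\rangle .
\end{equation}
Next,
$$
[K,U]\psi_t=K(U-U_0)\psi_t+R\psi_{t+1}-(U-U_0)H_0\psi_t-UR\psi_t .
$$
By Lemma~\ref{Le:Decay}, $\|D(g)\psi_t\|\leq C(1+|t|)^{-3}$ on the circle $|g|=1$. The maximum principle extends this to $|g|\leq1$. The same argument bounds $\|D(g)^\ast\phi_t\|$.

Let $g\in[-1,1]$. For $t\leq0$, the term in Eq.~\eqref{Eq:Telescope} is at most
$$
\|\phi\|\,\big(\|D(g)\psi_t\|+\|D(g)\|\,\|(\Omega_--1)\psi_t\|\big)\leq C(1+|t|)^{-2}.
$$
For $t\geq0$ we get the same bound by letting $D(g)^\ast$ act on $\Omega_+\phi_{t+1}$. Each term tends to $\langle\phi_{t+1},D(0)\psi_t\rangle=\langle\phi_t,\Op(c)\psi_t\rangle$, and dominated convergence finishes the proof.
\end{proof}

We call $\xi\in\MM_N$ \emph{separated} if the velocities $\nabla\eps(p_i)$ are pairwise distinct and so are the velocities $\nabla\eps(k_i)$. We say that $\phi,\psi$ are \emph{$\delta$-packets} at $\xi=(p;k)$ if they belong to $\Dd_N$ and are supported within distance $\delta$ of the permutations of $p$ and of $k$, respectively.

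\begin{lemma}\label{Le:Packets} Let $c$ be an $N$-body symbol and let $\xi$ be separated, with $c(\xi)\neq0$ and $\Delta(\xi)\in\omega\ZM$. For every $\delta>0$, there are $\delta$-packets at $\xi$ with $\sum_t\langle\phi_t,\Op(c)\psi_t\rangle\neq0$.
\end{lemma}

\begin{proof} Fix spins for which $c(\xi)\neq0$. Let $\phi$ and $\psi$ be the anti-symmetrizations of narrow non-negative bumps $\chi$ and $\chi'$, which carry these spins and are positive at $p$ and at $k$. By Eq.~\eqref{Eq:Free} and the anti-symmetry of $c$,
$$
N!\,\langle\phi_t,\Op(c)\psi_t\rangle=\int_{\MM_N}e^{itT\Delta}\,\chi\,c\,\chi'=\int_\RM e^{itTE}\varrho(E)\,dE .
$$
The density $\varrho$ is smooth, because $d\Delta\neq0$ at separated points. For narrow bumps, it is supported within $\omega/2$ of $\Delta(\xi)$, and $\varrho(\Delta(\xi))\neq0$ since $c$ is nearly constant on their support. By Poisson summation, the sum over $t$ equals $\omega\varrho(\Delta(\xi))$.
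\end{proof}

\section{Driven Fermions: The Formal Floquet Hamiltonian}
\label{Sec:Formal}

We now try to solve $e^{-iTK}=U$ in powers of $g$, at fixed $T$. The terms with the largest body number obey a closed recursion without momentum integrals, and they can be continued to complex periods and momenta. The main result of the section, Theorem~\ref{Th:Amplitude}, says that the resulting obstruction is non-zero for every number of fermions.

\subsection{The recursion}

We use the theorem of Magnus \cite{Magnus,Blanes}: if $Y'=A(s)Y$ and $Y(0)=1$ in a Banach algebra, with $\sup_s\|A(s)\|$ small, then
$$
\log Y(1)=\int_0^1A(s)\,ds+\sum_{l\geq2}\ \int_{1>s_1>\cdots>s_l>0}\mathsf L_l\big(A(s_1),\ldots,A(s_l)\big)\,ds,
$$
where the $\mathsf L_l$ are universal multilinear Lie polynomials.

Let $K=H_0+\sum_{n=2}^Mg^{n-1}R_n$, with $R_n\in\Lf_n$. We apply the theorem to $W$ and to $U_0^{-1}e^{-iTK}$. The latter corresponds to $A(s)=-iTe^{isTH_0}(K-H_0)e^{-isTH_0}$. On each sector, we find
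\begin{equation}\label{Eq:Logs}
\log W-\log\big(U_0^{-1}e^{-iTK}\big)=-iT\sum_{n=2}^Mg^{n-1}\big(G_n-\mathsf AR_n\big)+O(g^M).
\end{equation}
Here $\mathsf A$ multiplies each symbol by $\as(T\Delta)$, where
$$
\as(z)=\int_0^1e^{isz}ds=\frac{e^{iz}-1}{iz}.
$$
The zeros of $\as$ are the \emph{non-zero} multiples of $2\pi$, and they are simple. The operator $G_n$ is a finite sum of integrals of nested commutators, with coefficients polynomial in $T$. The entries of a commutator are either $n-1$ operators $\tilde V_s$, or at least two freely evolved operators $R_{n_i}$ with $\sum(n_i-1)=n-1$. Thus $G_n$ depends only on $R_2,\ldots,R_{n-1}$, and $G_n\in\Lf_n$ by Proposition~\ref{Pro:Wick}.

\begin{definition} A formal Floquet Hamiltonian of length $M$, at period $T$, is a solution $R_n\in\Lf_n$ of the equations
\begin{equation}\label{Eq:Recursion}
\mathsf AR_n=G_n,\qquad n=2,\ldots,M .
\end{equation}
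\end{definition}

\begin{remark}\label{Re:SmallT}{\rm Since $|\Delta|\leq nw$ on $\MM_n$, a solution of length $M$ exists whenever $Mw<\omega$.
}$\Diamond$
\end{remark}

\subsection{Analytic continuation of the top symbols}

By Proposition~\ref{Pro:Wick}, the $n$-body symbol $\gamma_n$ of $G_n$ is obtained by replacing each commutator with $\{\cdot,\cdot\}$, each $\tilde V_s$ with $\tilde\vs_s$, and each $R_m$ with its $m$-body symbol $r_m$. These operations make sense for complex $T$ and $\xi$. We may thus define $r_1=\eps$ and, for $n\geq2$,
\begin{equation}\label{Eq:Top}
r_n=\gamma_n/\as(T\Delta),
\end{equation}
\begin{equation}\label{Eq:F}
F_n=\sum_{m=1}^{n-1}(-iT)^m\int_{1>s_1>\cdots>s_m>0}\{\tilde\vs_{s_1},\{\cdots\{\tilde\vs_{s_m},r_{n-m}\}\cdots\}\}\,ds .
\end{equation}
The following notion keeps track of the denominators.

\begin{definition} A channel is a partition $\Gamma$ of the $2n$ legs into blocks $J$ of total charge $e_J=\pm1$. We put
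$$
\xi_J=e_J\sum_{a\in J}e_a\xi_a,\qquad\Delta_\Gamma(\xi)=\sum_{J\in\Gamma}e_J\,\eps(\xi_J),
$$
and we let $\Hh_{n,m}\subset\CM\times\MM_n^\CM$ be the set on which $\as(T\Delta_\Gamma)\neq0$ for all channels with at most $2m$ blocks.
\end{definition}

The block momenta of a channel with $2m$ blocks form, up to ordering, a point $\xi_\Gamma\in\MM_m^\CM$. The set $\Hh_{n,m}$ is connected, being the complement of the zeros of a holomorphic function that equals $1$ at $T=0$.

\begin{proposition}\label{Pro:Top} The function $r_n$ is holomorphic on $\Hh_{n,n}$, and $F_n$ is holomorphic on $\Hh_{n,n-1}$. Furthermore:
\begin{enumerate}[\ \rm 1)]
\item On $\Hh_{n,n}$,
\begin{equation}\label{Eq:Conservation}
(e^{iT\Delta}-1)\,r_n=F_n .
\end{equation}
\item If there is a formal Floquet Hamiltonian of length $n$ at a period $T>0$, then $F_n(T,\xi)=0$ for all real $\xi$ with $(T,\xi)\in\Hh_{n,n-1}$ and $\Delta(\xi)\in\omega\ZM$.
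\end{enumerate}
\end{proposition}

\begin{proof} In Eq.~\eqref{Eq:Bracket}, each factor is evaluated at the block momenta of a channel, namely the one that merges the external legs of the other factor. A channel for the legs of one factor therefore induces a channel for all the legs, with the same number of blocks and the same energy transfer. The functions $\tilde\vs_s$ and $e^{isT\Delta}$ are entire. By induction, $\gamma_n$ and $F_n$ are holomorphic on $\Hh_{n,n-1}$, and $r_n$ is holomorphic on $\Hh_{n,n}$.

Now let $K$ be a formal Floquet Hamiltonian of length $n$ at period $T$. Its top symbols $r_m^\circ$ are smooth on $\MM_m$. By induction on $m$, they agree with $r_m(T,\cdot)$ at the real points of $\Hh_{m,m}$. Hence the smooth function $F_n^\circ$, built from them as in Eq.~\eqref{Eq:F}, agrees with $F_n(T,\cdot)$ at the real points of $\Hh_{n,n-1}$.

Eq.~\eqref{Eq:Logs} gives $U=e^{-iTK}+O(g^n)$. Hence $[K,U]=O(g^n)$ or, equivalently, $U_0^{-1}KU_0-WKW^{-1}=O(g^n)$. By Eq.~\eqref{Eq:W},
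$$
WKW^{-1}=K+\sum_{m\geq1}(-igT)^m\int_{1>s_1>\cdots>s_m>0}[\tilde V_{s_1},[\cdots[\tilde V_{s_m},K]\cdots]]\,ds .
$$
Taking the $n$-body symbol of the coefficient of $g^{n-1}$, we get $(e^{iT\Delta}-1)r_n^\circ=F_n^\circ$ on all of $\MM_n$. This proves 2). By Remark~\ref{Re:SmallT}, it also proves Eq.~\eqref{Eq:Conservation} for small $T>0$ and real $\xi$. The identity theorem then gives 1).
\end{proof}

\subsection{The absorption amplitudes}

From now on, the drive is active of order $j$. We impose the resonance condition $\Delta=j\omega$ by solving it for the period, so that the momenta remain unconstrained.

\begin{definition} The $n$-fermion absorption amplitude is the holomorphic function
$$
A_n(\xi)=F_n\big(2\pi j/\Delta(\xi),\,\xi\big)
$$
on the set $\Oo_n\subset\MM_n^\CM$ where $\Delta\neq0$ and $\Pi_n:=\prod_{|\Gamma|<2n}\as(2\pi j\Delta_\Gamma/\Delta)\neq0$.
\end{definition}

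\begin{lemma}\label{Le:Connected} The function $\Pi_n$ is not identically zero and $\Oo_n$ is connected.
\end{lemma}

\begin{proof} If $|\Gamma|<2n$, then some block contains two legs. The function $\Delta_\Gamma$ is invariant under the transfers between them, while $\Delta$ is not, by Lemma~\ref{Le:Transfer}. Hence $j\Delta_\Gamma-m\Delta\not\equiv0$ for every integer $m\neq0$. So no factor of $\Pi_n$ vanishes identically on the connected manifold $\{\Delta\neq0\}$, and both statements follow.
\end{proof}

By the identity theorem, the real zeros of $\Pi_n$, and those of any non-zero holomorphic function on $\Oo_n$, form a nowhere dense null subset of $\MM_n$.

We now add one fermion that is barely deflected. Let $n\geq3$, fix $y\in\RM^d$ with $(y\cdot\nabla)^2\eps\not\equiv0$, and fix a spin $\varsigma$. Given $\xi'\in\MM_{n-1}$, with spins $\sigma_a$, and $\kappa\in\TM^d$, define $\xi(\tau)\in\MM_n$ by
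$$
p_n=\kappa+\tau y,\qquad k_n=\kappa,\qquad k_1=k_1'+\tau y,
$$
with all the other momenta as in $\xi'$. Both new legs carry the spin $\varsigma$. Put
$$
u_\sigma(k)=\hat v(0)-\delta_{\sigma\varsigma}\,\hat v(k-\kappa),\qquad\beta(k)=y\cdot\big(\nabla\eps(k)-\nabla\eps(\kappa)\big).
$$

\begin{proposition}\label{Pro:Spectator} For almost all $(\xi',\kappa)$, we have $\xi(\tau)\in\Oo_n$ for small $\tau\neq0$, and
\begin{equation}\label{Eq:Soft}
\lim_{\tau\to0}\tau A_n\big(\xi(\tau)\big)=-A_{n-1}(\xi')\sum_ae_a\,\frac{u_{\sigma_a}(\xi_a')}{\beta(\xi_a')},
\end{equation}
where the sum runs over the $2n-2$ legs of $\xi'$.
\end{proposition}

\begin{proof} Call the legs of $\xi'$ old. For an old leg $a$, let $\Gamma_a$ be the channel that merges $a$ with the two new legs and leaves the other legs single.

Any other channel $\Gamma$ with at most $2n-2$ blocks has a block containing two old legs. Otherwise each block would contain exactly one old leg and, since blocks have odd size, the two new legs would lie in the same block. Note that $\Delta(\xi(0))=\Delta(\xi')$. The transfer argument of Lemma~\ref{Le:Connected}, applied on $\MM_{n-1}$, shows that $j\Delta_\Gamma(\xi(0))-m\Delta(\xi')$ is a non-zero trigonometric polynomial in $(\xi',\kappa)$ for each integer $m\neq0$. We discard the zeros of these countably many polynomials. We also require $\xi'\in\Oo_{n-1}$ and $\beta(\xi'_a)\neq0$ for all $a$. This removes only a null set.

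Put $T(\tau)=2\pi j/\Delta(\xi(\tau))$. By our choice, $\as(T\Delta_\Gamma)\neq0$ near $\tau=0$ for all channels with $|\Gamma|<2n$, except the $\Gamma_a$. In $\Gamma_a$, the merged block has momentum $\xi_a+e_a\tau y$. Hence
$$
\Delta_{\Gamma_a}-\Delta=e_a\big(\eps(\xi_a+e_a\tau y)-\eps(\xi_a)\big)-\eps(\kappa+\tau y)+\eps(\kappa)=\tau\beta(\xi_a')+O(\tau^2).
$$
Since $T\Delta=2\pi j$ along the curve,
\begin{equation}\label{Eq:Denominator}
e^{iT\Delta_{\Gamma_a}}-1=iT(0)\,\tau\,\beta(\xi_a')+O(\tau^2).
\end{equation}
In particular, $\xi(\tau)\in\Oo_n$ for small $\tau\neq0$.

Expanding the brackets in Eq.~\eqref{Eq:F} writes $F_n$ as a finite sum of entire functions multiplied by factors $r_m(T,\xi_\Gamma)$, with $|\Gamma|=2m<2n$. Such a factor can be singular only where $\as(T\Delta_{\Gamma'})=0$ for $\Gamma'=\Gamma$ or for a coarser channel $\Gamma'$. The $\Gamma_a$ have the largest number of blocks that occurs. So all the terms stay bounded as $\tau\to0$, except those with $\Gamma=\Gamma_a$. These are the terms \eqref{Eq:Forward} of $-iT\{b,r_{n-1}\}$, where $b=\int_0^1\tilde\vs_s\,ds$.

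In the term belonging to $a$, we have $\xi_{\Gamma_a}\to\xi'$. Eqs.~\eqref{Eq:Conservation} and \eqref{Eq:Denominator} give, for all spin components,
$$
\tau\,r_{n-1}\big(T(\tau),\xi_{\Gamma_a}\big)\ \to\ \frac{A_{n-1}(\xi')}{iT(0)\,\beta(\xi_a')}.
$$
The arguments of $b$ tend to $(\xi_a',\kappa;\xi_a',\kappa)$, where $\Delta_s=0$ for all $s$. By Eq.~\eqref{Eq:VSymbol}, the limit of $b$ is $u_{\sigma_a}(\xi_a')$ if $\ell$ carries the spin $\sigma_a$, and it is zero otherwise. The sign of the term in Eq.~\eqref{Eq:Forward} is $e_a$. Summing over $a$ gives Eq.~\eqref{Eq:Soft}.
\end{proof}

\begin{theorem}\label{Th:Amplitude} For every $n\geq2$, the amplitude $A_n$ is not identically zero.
\end{theorem}

\begin{proof} By Eq.~\eqref{Eq:Free}, $F_2=iT\Delta\int_0^1\tilde\vs_s\,ds$. Hence $A_2=2\pi ijB_j\not\equiv0$.

Let $n\geq3$ and fix spins $\sigma_a$ for which $A_{n-1}\not\equiv0$. If $\nu\geq2$, choose $\varsigma\neq\sigma_1$. By Fubini's theorem, we can choose $\kappa$ such that $(y\cdot\nabla)^2\eps(\kappa)\neq0$ and Eq.~\eqref{Eq:Soft} holds for almost all $\xi'$. Suppose that $A_n\equiv0$. Then the sum in Eq.~\eqref{Eq:Soft} vanishes almost everywhere, hence identically as a meromorphic function of $\xi'$. Lemma~\ref{Le:Transfer} gives $u_{\sigma_1}=c\,\beta$ for a constant $c$.

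If $\nu\geq2$, then $u_{\sigma_1}=\hat v(0)>0$ while $\beta(\kappa)=0$, which is impossible. If $\nu=1$, then $u_{\sigma_1}$ has zero gradient at $\kappa$, because $\hat v$ is even, while $y\cdot\nabla\beta(\kappa)\neq0$. This forces $c=0$, so $\hat v$ is constant. For spinless fermions this means $V=0$, again a contradiction.
\end{proof}

\section{Resolving the Floquet Hamiltonian Problem}
\label{Sec:Proofs}

We return to real momenta and to a fixed period. Theorem~\ref{Th:Amplitude} forces the recursion~\eqref{Eq:Recursion} to fail, and we show that its first failure is visible in the scattering operator. The main statements then follow.

\subsection{Inelastic scattering at almost every frequency}

\begin{lemma}\label{Le:Levels} Let $f$ be real-analytic on an open set $\mathcal U\subset\MM_n$, with nowhere dense zero set. For all but countably many $E$, the number $E$ is a regular value of $\Delta$ and the zeros of $f$ are nowhere dense in $\mathcal U\cap\{\Delta=E\}$.
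\end{lemma}

\begin{proof} The critical values of a trigonometric polynomial form a semi-algebraic null subset of $\RM$, hence a finite set. Cover the regular points of $\Delta$ in $\mathcal U$ by countably many analytic coordinate boxes, with coordinates $(\Delta,\zeta)$. In each box, $f(\cdot,\zeta_0)\not\equiv0$ for some $\zeta_0$. Hence $f(E,\cdot)\equiv0$ only for a discrete set of values $E$. For the other values, the zeros of the analytic function $f(E,\cdot)$ are nowhere dense.
\end{proof}

\begin{proposition}\label{Pro:Inelastic} For all but countably many $T$, there are integers $m\neq0$ and $2\leq N\leq n<2+j\omega/w$, and a non-empty relatively open set
$$
\Sigma\subset\{\xi\in\MM_N:\Delta(\xi)=m\omega\}
$$
of separated points, with the following property. For each $\xi\in\Sigma$ and $\delta>0$, there are $\delta$-packets $\phi,\psi$ at $\xi$ such that $g^{1-n}\langle\phi,[H_0,S]\psi\rangle$ has a non-zero limit as $g\to0$ along the reals.
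\end{proposition}

\begin{proof} On every $\MM_n$, $n\geq2$, we apply Lemma~\ref{Le:Levels} to three functions: the product $\prod_{a<a'}|\nabla\eps(\xi_a)-\nabla\eps(\xi_{a'})|^2$, the function $\Pi_n$, and a non-zero spin component of $A_n$. After discarding countably many $\omega$, we may assume that $j\omega/w\notin\ZM$ and that, for all $n\geq2$:
\begin{enumerate}[\ \rm i)]
\item Each $m\omega$, $m\in\ZM\setminus\{0\}$, is a regular value of $\Delta$, and the separated points are dense in its level set.
\item The points of $\Oo_n$ with $A_n\neq0$ are dense in $\{\Delta=j\omega\}$.
\end{enumerate}

On $\MM_n$, the function $\Delta$ takes every value in $[0,(n-1)w]$. Indeed, place $p_1,\ldots,p_{n-1}$ at a maximum of $\eps$ and $k_1,\ldots,k_{n-1}$ at a minimum. Then $p_n-k_n$ is fixed, so $\eps(p_n)-\eps(k_n)$ has mean zero over $k_n$ and is non-negative somewhere. The claim follows because $\MM_n$ is connected and $\Delta=0$ for $p=k$.

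Let $M$ be the least integer with $(M-1)w>j\omega$, so that $M<2+j\omega/w$. By ii), there is a real $\xi\in\Oo_M$ with $\Delta(\xi)=j\omega$ and $F_M(T,\xi)=A_M(\xi)\neq0$. By Proposition~\ref{Pro:Top}, there is no formal Floquet Hamiltonian of length $M$ at period $T$.

Now try to solve Eq.~\eqref{Eq:Recursion} for $n=2,\ldots,M$ and, for each $n$, in increasing order of the body number $N=2,\ldots,n$. At the step $(n,N)$, we must divide the $N$-body symbol $b$ of $G_n$ by $\as(T\Delta)$. If $b$ vanishes on all the level sets $\{\Delta=m\omega\}$ with $m\neq0$, then the quotient is smooth by i), and we can proceed. Hence there is a first step $(n,N)$ at which $b$ does not vanish on one of these level sets. Let $\Sigma$ consist of the separated points of that level set where $b\neq0$. It is not empty, by i).

Define $K$ using $R_2,\ldots,R_{n-1}$ and the components of $R_n$ with body number less than $N$. On $\Ff_N$, we have $G_n-\mathsf AR_n=\Op(b)$. Both logarithms in Eq.~\eqref{Eq:Logs} are $O(g)$, so that equation gives
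$$
U=e^{-iTK}-iTg^{n-1}\,U_0\Op(b)+O(g^n)\quad\mbox{on }\Ff_N .
$$
Consequently, $[K,U]=g^{n-1}U_0\Op(c)+O(g^n)$ with $c=-iT\Delta b$, and $c$ does not vanish on $\Sigma$. The statement follows from Proposition~\ref{Pro:Energy} and Lemma~\ref{Le:Packets}.
\end{proof}

\subsection{Absence of a Floquet Hamiltonian}

\begin{proof}[Proof of Theorem~\ref{Th:Main}] Let $\Rr$ be the set of $(T,g)$ such that $[H_0,S]\neq0$ on $\Ff_N$ for some $N<2+j\omega/w$. It is open by Proposition~\ref{Pro:Wave}. Statement 1) follows from Proposition~\ref{Pro:Inelastic} and Corollary~\ref{Co:Riesz}.

We prove 3) next. Let $(T,g)\in\Rr$ and work in such a sector $\Ff_N$. Since $S$ commutes with $U_0$ but not with $H_0$, the norm continuous function $\tau\mapsto e^{i\tau H_0}Se^{-i\tau H_0}$ is $T$-periodic and not constant. It therefore has a Fourier coefficient $S_m\neq0$ with $m\neq0$, and $[H_0,S_m]=m\omega S_m$. If $\Phi$ is conserved, then $\Op(q^\Phi)$ commutes with $H_0$ and, by Proposition~\ref{Pro:Commute}, with $S$. Hence it commutes with $S_m$, and
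$$
\omega\|S_m\|\leq\big\|[\Op(\eps-q^\Phi),S_m]\big\|\leq2N\,\|\eps-q^\Phi\|_\infty\,\|S_m\| .
$$
The bound on $N$ gives Eq.~\eqref{Eq:Distance}.

For 2), suppose that $\Phi$ is a Floquet Hamiltonian, acting on $\Ff_1$ by the matrix function $\mathsf q$. Since $U=U_0$ on $\Ff_1$, the eigenvalues of $\mathsf q(k)-\eps(k)$ lie in $\omega\ZM$. By continuity, $q^\Phi-\eps$ is constant. Subtracting a multiple of the particle number from $\Phi$ gives a conserved interaction with dispersion $\eps$, which contradicts 3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Co:Magnus}] For almost all $g$, there are arbitrarily small $T$ with $(T,g)\in\Rr$. Fix such a $g$ and suppose that $H^{(n)}=Q^{\Phi_n}$ with $\|\Phi_n\|\leq C^{n+1}$. After gauge averaging, $\Phi(T)=\sum_nT^n\Phi_n$ is a gauge invariant interaction for $0<T<1/C$. On each sector, $\exp(-iT\sum_nT^nQ^{\Phi_n})$ and $U$ are holomorphic in $|T|<1/C$ and agree near $T=0$. Hence $\Phi(T)$ is a Floquet Hamiltonian for all $0<T<1/C$, a contradiction.
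\end{proof}

\subsection{Conserved quantities have constant dispersion}

\begin{lemma}\label{Le:Invariants} Fix $T$ and a set $\Sigma\subset\MM_N$, and let $Z$ stand for $S-1$ or for $[H_0,S]$. Assume that, for each $\xi\in\Sigma$ and $\delta>0$, there are $\delta$-packets at $\xi$ with $\langle\phi,Z\psi\rangle\neq0$ for some real $g$. Then, for almost all $g$, the dispersion $q$ of every conserved interaction satisfies $\sum_iq(p_i)=\sum_iq(k_i)$ on $\Sigma$.
\end{lemma}

\begin{proof} Choose packets for a countable dense subset of $\Sigma$ and for $\delta=1,\frac12,\frac13,\ldots$. By Corollary~\ref{Co:Riesz}, all the chosen matrix elements are non-zero for almost all $g$. Fix such a $g$. By Proposition~\ref{Pro:Commute}, $Z$ commutes with $\Op(q)$. If the two sums differed at one of the chosen points, then, for small $\delta$, the packets would lie in spectral subspaces of $\Op(q)$ for disjoint intervals. This would give $\langle\phi,Z\psi\rangle=0$. So the sums agree on a dense subset and, by continuity, on all of $\Sigma$.
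\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Flat}] Let $T$ be as in Proposition~\ref{Pro:Inelastic} and write $q=q^\Phi$. It suffices to show that, for almost all $g$, every conserved $\Phi$ has $q=c_0+c_1\eps$ with constants $c_0$ and $c_1$. Indeed, $c_1[H_0,S]=0$ by Proposition~\ref{Pro:Commute}, so $c_1=0$ whenever $(T,g)\in\Rr$.

a) We work in $\Ff_2$. For $\phi,\psi\in\Dd_2$, telescoping the sequence $\langle\phi_t,\Omega_-\psi_t\rangle$ gives
$$
\langle\phi,(S-1)\psi\rangle=\sum_{t\in\ZM}\langle(W^\ast-1)\phi_t,\Omega_-\psi_t\rangle .
$$
By Lemma~\ref{Le:Decay} and dominated convergence, $g^{-1}\langle\phi,(S-1)\psi\rangle$ tends to $-iT\sum_t\langle\phi_t,\Op(b)\psi_t\rangle$ as $g\to0$, where $b=\int_0^1\tilde\vs_s\,ds$. By Lemmas~\ref{Le:Packets} and \ref{Le:Invariants}, for almost all $g$,
\begin{equation}\label{Eq:Collision}
q(p_1)+q(p_2)=q(k_1)+q(k_2)
\end{equation}
at all separated points with $\Delta=0$ and $b\neq0$.

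On $\TM^d\times\TM^d$, put $\partial=\nabla_{k_1}-\nabla_{k_2}$ and $z=\nabla\eps(k_1)-\nabla\eps(k_2)$. For two coordinate directions $l$ and $l'$, the vector field $Y=z_l\partial_{l'}-z_{l'}\partial_l$ has an analytic flow $\varphi_\tau$, which preserves the total momentum and energy. At $\tau=0$ and generic $k=(k_1,k_2)$, the point $(\varphi_\tau(k);k)$ is separated, and $b\neq0$ there by Eq.~\eqref{Eq:VSymbol} and $V\neq0$. By analyticity, the same holds for a dense set of $(\tau,k)$. Eq.~\eqref{Eq:Collision} and continuity show that $q(k_1)+q(k_2)$ is invariant under the flow. Hence $Y$ annihilates it in the sense of distributions.

Write $q(k)=\sum_x\check q(x)e^{-ik\cdot x}$. The Fourier coefficient of the last equation at $(x,x')$, with $x,x'\neq0$, reads
$$
(x_lx'_{l'}-x_{l'}x'_l)\,\big(h(x)\check q(x')-h(x')\check q(x)\big)=0 .
$$
Thus $h(x)\check q(x')=h(x')\check q(x)$ whenever $x$ and $x'$ are linearly independent. Take two independent vectors in the support of $h$. The ratio $\check q/h$ has the same value $c_1$ on both, and every $x\neq0$ is independent of one of them. Hence $\check q(x)=c_1h(x)$ for all $x\neq0$.

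b) Take $N$ and $\Sigma$ from Proposition~\ref{Pro:Inelastic}. Since $|\Delta|\leq Nw$ and $\omega>2w$, we have $N\geq3$. By Lemma~\ref{Le:Invariants}, for almost all $g$, the function $\sum_ae_aq(\xi_a)$ vanishes on $\Sigma$. At each $\xi\in\Sigma$, there are therefore Lagrange multipliers $c_1$ and $c_2$ with
$$
q'(\xi_a)=c_1\eps'(\xi_a)+c_2\quad\mbox{for all legs }a .
$$
Since $\eps'(p_1)\neq\eps'(p_2)$, the multipliers are determined by $p_1$ and $p_2$. Since $\eps'(k_2)\neq\eps'(k_3)$, the implicit function theorem lets us vary $k_1$ in an interval, and stay in $\Sigma$, by adjusting only $k_2$ and $k_3$. Hence $q'=c_1\eps'+c_2$ on an interval, with fixed constants. As $q$ is real-analytic, this holds on the whole circle. Integration over the circle gives $c_2=0$.
\end{proof}

\section{Discussion and Outlook}
\label{Sec:Discussion}

Our results exclude the conservation law that would protect the energy at high frequency. We end with two questions that they do not answer.

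\subsection{Self-binding conserved quantities}

Consider spinless fermions under the assumptions of Theorem~\ref{Th:Flat}. After subtracting a multiple of the particle number, a conserved quantity vanishes on the ranges of $\Omega_\pm$ in every sector, by the proof of Proposition~\ref{Pro:Commute}. It could still count bound clusters of fermions. To show that the particle number is the only conserved quantity, one would have to break up each such cluster in a collision. Our analyticity argument does not extend to these collisions in an obvious way, because the energy of a bound cluster depends on $g$.

\subsection{Heating at positive density}

For $j=1$, the collision found in Proposition~\ref{Pro:Inelastic} involves $\omega/w+O(1)$ fermions, and its amplitude has the same order in $g$. This is consistent with the exponentially small heating rates of \cite{ADHH,KMS,MKS}, but Theorem~\ref{Th:Amplitude} gives no lower bound on the coefficient. A proof of convergence to infinite temperature would presumably need such a bound, together with control of repeated collisions over exponentially long times.

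\end{document}
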